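\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\Bd{\mathcal B}
\newcommand\IN{\mathbb N}
\newcommand\IC{\mathbb C}
\newcommand\Perm{\mathfrak S}
\newcommand\id{\mathrm{id}}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\inprod[2]{\langle #1,#2\rangle}

\begin{document}
\title{Radial multipliers on arbitrary relative Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a bimodule over a von Neumann algebra $M$, and let $F$ be a self-adjoint bimodular contraction on $H\otimes_MH$ satisfying the braid relation. Deprez showed that a trace class Hankel condition yields completely bounded radial multipliers on the associated Fock space, provided that $M$ is finite and $F\otimes1$, $1\otimes F$ are commuting projections. We determine exactly which $F$ have this property: for some $k$, the operator that exchanges two blocks of $k$ particles must have norm less than one. More generally, whenever the creation operators are bounded, the Fock space has polynomial growth of integer degree, and this degree decides which higher order Hankel conditions are sufficient. For $\norm F<1$ we find the best constant and prove that the Hankel condition is also necessary.
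\end{abstract}
\maketitle

\section*{Introduction}
For $\varphi:\IN\to\IC$, put $\partial\varphi(n)=\varphi(n)-\varphi(n+2)$. The class $\cC$ consists of those $\varphi$ whose Hankel matrix $H_\varphi=(\partial\varphi(n+m))_{n,m}$ is trace class. Such a function has the form $c_++(-1)^nc_-+o(1)$, and one sets $\norm\varphi_\cC=\norm{H_\varphi}_1+|c_+|+|c_-|$. By Haagerup, Steenstrup and Szwarc \cite{HSS}, this class describes the radial Herz--Schur multipliers on free groups. Related results hold for free products of groups \cite{Wy} and of operator algebras \cite{HM,Mo}, for free Araki--Woods factors \cite{HR} and for hyperbolic graphs \cite{MS}. Vergara \cite{Ve} showed that for a product of $d$ trees, $\cC=\cC_1$ has to be replaced by the class $\cC_d$ of bounded functions for which
\[H^{(d)}_\varphi=\big((1+n)^{\frac{d-1}2}(1+m)^{\frac{d-1}2}\,\partial^d\varphi(n+m)\big)_{n,m}\]
is trace class.

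Deprez \cite{De} treated amalgamated free products by means of a \emph{relative Fock space} $\cF=\bigoplus_nH_n$. It is built from a von Neumann algebra $M$, an $M$-$M$ bimodule $H$ and a self-adjoint bimodular contraction $F$ on $H\otimes_MH$ with
\[(F\otimes1)(1\otimes F)(F\otimes1)=(1\otimes F)(F\otimes1)(1\otimes F).\]
We call such an $F$ a \emph{twist}. The construction, which we recall in section \ref{sect:fock}, needs no trace; see also \cite{KW}. It provides multiplication and exchange maps
\[I_{n,m}:H_n\otimes_MH_m\to H_{n+m},\qquad F_{n,m}:H_n\otimes_MH_m\to H_m\otimes_MH_n.\]
A bounded right $M$-linear map $T:H_n\to H_m$ has a creation operator $L(T)$, given on $H_{n+k}$ by $I_{m,k}(T\otimes1)I_{n,k}^*$. We say that $\varphi$ is a \emph{multiplier for $F$} if
\[\Phi_\varphi(L(T))=\varphi(n+m)L(T)\]
defines a normal completely bounded map on the algebra $\Bd_M(\cF)$ of right $M$-linear operators. Definition \ref{def:mult} makes this precise when the $L(T)$ are unbounded. By the Wick formula, a multiplier restricts to a radial multiplier on the relative Gaussian algebras of \cite{De}.

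The main theorem of \cite{De} states that $\norm{\Phi_\varphi}_{cb}\le\norm\varphi_\cC$ if $M$ is finite and $F\otimes1$, $1\otimes F$ are commuting projections. Some hypothesis is needed, because of the classical Gaussian construction, but this one already excludes the $q$-Gaussian algebras for $q\ne0$. For these, Avsec \cite{Av} and Wasilewski \cite{Wa} estimated the projections onto words of length $n$, the latter with a linear bound. Estimates of this kind were carried over to non-tracial and mixed versions in \cite{ABW,BMM}. Our first theorem identifies the hypothesis that is necessary and sufficient.

\begin{theorem}\label{thm:A}
For any twist $F$ over any von Neumann algebra, the following are equivalent.
\begin{enumerate}
\item Every $\varphi\in\cC$ is a multiplier for $F$.
\item $\sup_{n,m}\norm{I_{n,m}}<\infty$.
\item $\norm{F_{k,k}}<1$ for some $k\ge1$.
\end{enumerate}
\end{theorem}

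The twists of \cite{De} have $F_{2,2}=0$, and those with $\norm F<1$ satisfy (3) with $k=1$. For the twist of a right-angled Coxeter group, (3) says that the defining graph has no induced square (example \ref{ex:cox}).

The second theorem describes what happens when these conditions fail. Call $F$ \emph{tame} if all the operators $L(T)$ are bounded, and let $p_n$ be the projection onto $H_n$.

\begin{theorem}\label{thm:B}
If $F$ is tame, there is an integer $d(F)\ge0$ such that
\[\Big\lVert\sum_nr^nL(p_n)\Big\rVert\asymp(1-r)^{-d(F)}\qquad(0\le r<1).\]
For an arbitrary twist $F$ and an integer $e\ge1$, every $\varphi\in\cC_e$ is a multiplier for $F$ if and only if $F$ is tame and $d(F)\le e$.
\end{theorem}

In the two principal cases we also determine all multipliers.

\begin{theorem}\label{thm:C}
If $\norm F\le q<1$, then
\[\norm{\Phi_\varphi}_{cb}\le\prod_{i\ge1}\frac{1+q^i}{1-q^i}\;\norm\varphi_\cC,\]
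and no smaller constant works for all such $F$. If $F\otimes1$ and $1\otimes F$ are commuting projections, then $\norm{\Phi_\varphi}_{cb}\le\norm\varphi_\cC$. In both cases, if no $H_n$ is zero, every multiplier for $F$ belongs to $\cC$.
\end{theorem}

The last assertion is false for general twists as in theorem \ref{thm:A}; see example \ref{ex:counter}.

The proofs use that $\bigoplus_nH_n$ is a braided Hopf algebra, as in the theory of Nichols algebras \cite{Ro}. Its antipode expresses every $\Phi_\varphi$ through one operator-valued power series $K(t)$, which is positive on $[0,1]$. For tame twists, $K$ is analytic beyond the closed unit disc, and $d(F)$ is an order of vanishing at $t=1$. The multiplier estimate follows by interpolating $K(t)$ at real points. Techniques taken from earlier work are credited where they are used.

\section{Preliminaries and Notation}
We let $0\in\IN$. Inner products are linear in the second variable. The letters $C$ and $\varepsilon$ denote positive constants that may change from line to line.

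\subsection{Permutation groups}\label{prelim:perm}
Let $|\sigma|$ be the length of $\sigma\in\Perm_n$ with respect to the generators $t_i=(i,i+1)$, and let $w_n$ be the longest element. Write $V_{n,m}\subset\Perm_{n+m}$ for the \emph{shuffles}, the permutations that increase on the first $n$ and on the last $m$ points. These are the shortest representatives of the left cosets of $\Perm_n\times\Perm_m$. The longest shuffle $\sigma_{n,m}$ exchanges the two blocks, and $w_{n+m}=\sigma_{n,m}(w_n\times w_m)$.

Shuffles correspond to Young diagrams in an $n\times m$ rectangle, with one generator for each box. Thus a reduced word for $\sigma\in V_{n,m}$ only involves $t_i$ with $|i-n|<|\sigma|$, and
\begin{equation}\label{eq:qbin}
\sum_{\sigma\in V_{n,m}}q^{|\sigma|}=\binom{n+m}n_q\le\prod_{i\ge1}(1-q^i)^{-1}\qquad(0\le q<1).
\end{equation}

\subsection{Bimodules}
Bimodules are Hilbert spaces with commuting normal actions, and $\otimes$ is the Connes tensor product over $M$. The operator $X\otimes Y$ is defined when $X$ is right $M$-linear and $Y$ is left $M$-linear.

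We sometimes pass to the Hilbert space ultrapower along a free ultrafilter on $\IN$, in order to turn approximate eigenvectors into eigenvectors. All operators, including spectral projections, are formed on the original space and then act on the ultrapower.

\subsection{Hankel matrices}
For $|z|<1$, put $\kappa(z)=|1-z^2|/(1-|z|^2)\ge1$. This is the $\cC$-norm of $n\mapsto z^n$. The case $e=1$ of the next lemma is in \cite{HSS}.

\begin{lemma}\label{lem:int}
Every $\varphi\in\cC_e$ has the form $\varphi(n)=c_++(-1)^nc_-+\int z^n\,d\nu(z)$, where $\nu$ is a complex measure on the open unit disc with $\int\kappa^e\,d|\nu|<\infty$.
\end{lemma}
\begin{proof}
Peller's theorem \cite[chapter 6]{Pe} says that $H^{(e)}_\varphi$ is trace class exactly when $\sum_n\partial^e\varphi(n)z^n$ lies in the Besov space $B_1^e$. Equivalently, $g(z)=\sum_n(n+1)\cdots(n+e+1)\partial^e\varphi(n)z^n$ is integrable for the normalized area measure $dA$. Put
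\[d\nu=\frac1{e!}\,g(\bar z)\Big(\frac{1-|z|^2}{1-z^2}\Big)^e\,dA.\]
Polar coordinates give $\int z^n(1-z^2)^e\,d\nu=\partial^e\varphi(n)$. So $\varphi(n)-\int z^n\,d\nu$ is bounded and annihilated by $\partial^e$, and hence equals $c_++(-1)^nc_-$.
\end{proof}

\section{The relative Fock space}\label{sect:fock}
Fix $M$, $H$ and a twist $F$. On $H^{\otimes n}$, where $H^{\otimes0}=L^2(M)$, let $F_i$ be $-F$ acting on the factors $i,i+1$. The sign is that of \cite{De}. Multiplying along a reduced word defines $F_\sigma$ for $\sigma\in\Perm_n$. Let $\cA_n$ be the von Neumann algebra generated by the $F_i$. Bo\.zejko and Speicher \cite[section 2]{BS} proved that $D_n=\sum_\sigma F_\sigma$ is positive, and invertible if $\norm F<1$. The space $H_n$ is the separated completion of $H^{\otimes n}$ for $\inprod\cdot{D_n\cdot}$. We identify it, through $D_n^{1/2}$, with the closure of the range of $D_n$.

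An operator $A$ on $H^{\otimes n}$ \emph{induces} a bounded operator $X$ on $H_n$ if $XD_n^{1/2}=D_n^{1/2}A$. The same term is used for tensor products of the $H_n$. We have
\begin{equation}\label{eq:ind}
\norm X^2\le\norm A\norm B\quad\text{if $A$ induces $X$ and $B$ induces $X^*$.}
\end{equation}
Indeed, $\norm{(X^*X)^k\xi}=O(\norm A^k\norm B^k)$ for a dense set of $\xi$, and the spectral theorem applies.

Put $E_{n,m}=\sum_{\sigma\in V_{n,m}}F_\sigma^*$. Then $D_{n+m}=(D_n\otimes D_m)E_{n,m}$. Hence $H_{n+m}\subset H_n\otimes H_m$, and $D_{n+m}\le\norm{E_{n,m}}D_n\otimes D_m$ by operator monotonicity of the square root. So the identity induces a bounded map $I_{n,m}:H_n\otimes H_m\to H_{n+m}$, whose adjoint is induced by $E_{n,m}$. Extended by zero, it belongs to $\cA_{n+m}$. These maps are associative. We write $I_{n_1,\ldots,n_s}$, or just $I$, for their iterates.

The braid relation gives
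\begin{equation}\label{eq:nat}
F_{\sigma_{n,m}}(A\otimes B)=(B\otimes A)F_{\sigma_{n,m}}\qquad(A\in\cA_n,\ B\in\cA_m)
\end{equation}
and $F_{w_n}F_i=F_{n-i}F_{w_n}$. In particular, $F_{w_n}$ commutes with $D_n$, and $F_{w_n}^2$ is central in $\cA_n$. Let $F_{n,m}$ be the restriction of $F_{\sigma_{n,m}}$ to $H_n\otimes H_m$, and let $S_n$ be the restriction of $(-1)^nF_{w_n}$ to $H_n$. These are contractions with $F_{n,m}^*=F_{m,n}$ and $S_n^*=S_n$. They satisfy
\begin{gather}
S_{n+m}I_{n,m}=I_{m,n}F_{n,m}(S_n\otimes S_m),\label{eq:anti}\\
\norm{S_{n+m}}\le\norm{F_{n,m}}\norm{S_n}\norm{S_m},\qquad\norm{F_{n+k,m}}\le\norm{F_{n,m}}\norm{F_{k,m}}.\label{eq:sub}
\end{gather}
Sorting shuffles by the number of letters taken from each block gives the bialgebra identity (see \cite{Ro} or \cite[section 2]{De})
\begin{equation}\label{eq:bi}
I_{n,m}^*I_{a,b}=\sum(I_{a_1,b_1}\otimes I_{a_2,b_2})(1\otimes F_{a_2,b_1}\otimes1)(I_{a_1,a_2}^*\otimes I_{b_1,b_2}^*).
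\end{equation}
Here $n+m=a+b$, and the sum is over $a_1+a_2=a$, $b_1+b_2=b$ with $a_1+b_1=n$.

We work with arbitrary matrices of bounded right $M$-linear maps $H_n\to H_m$. Let $\cD$ be the set of diagonal matrices with bimodular entries. Inequalities between diagonal matrices are meant entrywise. For $X:H_n\to H_m$ and a bimodular $Y$ on $H_k$, put
\[X*Y=I_{m,k}(X\otimes Y)I_{n,k}^*.\]
This extends to all matrices $X$ and all $Y\in\cD$, each entry being a finite sum. The product $*$ is associative, has unit $p_0$, and preserves self-adjointness and positivity. We have $L(X)=X*1$. Define elements of $\cD$ by
\[t^N=\sum_nt^np_n,\qquad S=\sum_nS_n,\qquad K(t)=(t^NS)*1=\sum_jt^jL(S_j).\]

\begin{lemma}\label{lem:K}
On $H_n$, $n\ge1$, the operator $K(t)$ is induced by
\begin{equation}\label{eq:prod}
(1-tF_1F_2\cdots F_{n-1})\cdots(1-tF_1F_2)(1-tF_1)(1-t).
\end{equation}
Moreover, $S*1=1*S=p_0$, $\ t^N*K(t)=1$, and $K(r)\ge0$ for $0\le r\le1$.
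\end{lemma}
For $q$-Fock spaces, the cancellation $S*1=p_0$ is the combinatorial step of \cite{Wa}. The proof of positivity combines the dilation used for second quantization \cite{BKS} with Radford's projection \cite{Ra}.
\begin{proof}
For $A\subset\{1,\ldots,n\}$, let $\tau_A$ move the letters in positions $A$ to the front, in reverse order, keeping the order of the others. Then $L(S_j)$ is induced by $(-1)^j(F_{w_j}\otimes1)E_{j,n-j}=(-1)^j\sum_{|A|=j}F_{\tau_A}$. The last letter either stays in place or moves past all the others, so \eqref{eq:prod} follows by induction. Setting $t=1$ gives $S*1=p_0$. The element $1$ is invertible for $*$, because its entry of degree zero is $p_0$. So $1*S=p_0$ as well, and $t^N*K(t)=(t^N(1*S))*1=1$.

Now equip $H\otimes_{\IC}\IC^2$ with the twist $\widetilde F=F\otimes\text{flip}$. For a unit vector $u\in\IC^2$, the maps $\xi\mapsto\xi\otimes u^{\otimes n}$ define an isometry $U_u$ between the Fock spaces that intertwines both $I$ and $I^*$. We have $U_v^*U_u=\inprod vu^N$. Hence the self-adjoint matrix $\Pi=L(U_uSU_u^*)$ satisfies $U_v^*\Pi U_v=K(|\inprod vu|^2)$.

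It remains to see that $\Pi^2=\Pi$. In degree $n\ge1$, $\Pi$ is induced by $\pi=\sum_A(-1)^{|A|}\widetilde F_{\tau_A}e_A$, where $e_A$ projects the copies of $\IC^2$ in positions $A$ onto $\IC u$. Since $\tau_A=\tau_{A\cup\{1\}}$, we get $\pi e_{\{1\}}=0$. Every term with $A\neq\emptyset$ has its range in that of $e_{\{1\}}$. So $\pi(\pi-1)=0$.
\end{proof}

Thus every matrix $X$ is uniquely of the form $L(T)$, namely with $T=X*S$.

\begin{definition}\label{def:mult}
For $\varphi:\IN\to\IC$, define $\Phi_\varphi$ on all matrices by $\Phi_\varphi(L(T))=\sum_{n,m}\varphi(n+m)L(p_mTp_n)$. We call $\varphi$ a \emph{multiplier for $F$} if $\Phi_\varphi$ restricts to a completely bounded map of $\Bd_M(\cF)$ into itself.
\end{definition}

Explicitly,
\begin{equation}\label{eq:Phi}
\Phi_\varphi(X)=\sum_{a,b}(p_aXp_b)*\sum_j\varphi(a+b+2j)L(S_j).
\end{equation}
Each entry of $\Phi_\varphi(X)$ depends normally on $X$, so multipliers give normal maps. For $\varphi(n)=z^n$ we write $\Phi_z$, and \eqref{eq:Phi} becomes
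\begin{equation}\label{eq:Phiz}
\Phi_z(X)=(z^NXz^N)*K(z^2).
\end{equation}

\section{Growth of the relative Fock space}
Put $\gamma_n=\norm{p_n*1}=\sup_m\norm{I_{n,m}}^2$ and $\gamma_n'=\norm{1*p_n}$. Since $\norm{L(T)}\le(\gamma_n\gamma_m)^{1/2}\norm T$ for $T:H_n\to H_m$, the twist is tame exactly when all $\gamma_n$ are finite. We will often use that $\pm X*Y\le\norm X\,p_n*Y\le\norm X\norm Y\,p_n*1$ for self-adjoint $X$ on $H_n$ and $Y\ge0$.

\begin{proposition}\label{prop:tame}
The twist $F$ is tame if and only if $\norm{S_n}<1$ for some $n$. In that case $\gamma_n,\gamma_n'\le C^n$, and $\norm{S_n}\le C\theta^n$ for some $0<\theta<1$.
\end{proposition}
\begin{proof}
Suppose first that $\norm{S_{n_0}}<1$, where we may take $n_0\ge2$. By \eqref{eq:sub}, the sequence $\norm{S_n}$ is nonincreasing and decays exponentially.

\textbf{step 1:} \emph{A bound in finitely many degrees.} Let $\norm\cdot_k$ be the norm on $H_0\oplus\cdots\oplus H_k$, and put $\gamma_n(k)=\norm{L(p_n)}_k<\infty$. For $n\ge1$, the identity $S*1=p_0$ reads $p_n+S_n=-\sum_{0<j<n}S_j*p_{n-j}$. Therefore
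\begin{equation}\label{eq:cat}
\norm{L(p_n)+L(S_n)}_k\le\sum_{0<j<n}\gamma_j(k)\gamma_{n-j}(k).
\end{equation}
For $n\ge n_0$, the left side is at least $(1-\norm{S_{n_0}})\gamma_n(k)$. Let $\lambda_k$ be the maximum of $1$ and the numbers $\gamma_j(k)^{1/j}$, $0<j<n_0$. Comparison with the recursion for the Catalan numbers gives
\begin{equation}\label{eq:exp}
\gamma_n(k)\le\Big(\frac{4\lambda_k}{1-\norm{S_{n_0}}}\Big)^n\quad\text{for all }n,k.
\end{equation}

\textbf{step 2:} \emph{The sequence $\lambda_k$ is bounded.} Otherwise, pass to a subsequence along which $\lambda_k\to\infty$ and the limits $\alpha_j=\lim_k\gamma_j(k)/\lambda_k^j$, $0<j<n_0$, exist. One of them equals $1$. Let $j$ be the least index with $\alpha_j>0$. By \eqref{eq:cat}, $\norm{L(S_j)}_k/\lambda_k^j\to\alpha_j$.

For bimodular $A$ on $H_a$ and $B$ on $H_b$, identity \eqref{eq:bi} shows that
\[L(A)L(B)=L\big(I_{a,b}F_{b,a}(B\otimes A)I_{b,a}^*\big)+\sum_{i<a+b}L(C_i)\]
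with bounded bimodular $C_i$ on $H_i$. By \eqref{eq:anti} and induction, $L(S_j)^s$ equals $L(S_{sj}\,p_j^{*s})$ plus terms $L(C_i)$ with $i<sj$. Here $p_j^{*s}=I_{j,\ldots,j}I_{j,\ldots,j}^*$. We have $S_{sj}p_j^{*s}=(-1)^{sj}I_{j,\ldots,j}F_{w_{sj}}I_{j,\ldots,j}^*$, which is self-adjoint. So $S_{sj}$ commutes with $p_j^{*s}$, and $\pm S_{sj}p_j^{*s}\le\norm{S_{sj}}p_j^{*s}$. Using \eqref{eq:exp}, we find
\[\norm{L(S_j)}_k^s\le\norm{S_{sj}}\gamma_j(k)^s+O(\lambda_k^{sj-1}).\]
In the limit $\alpha_j^s\le\norm{S_{sj}}\alpha_j^s$, which is false for $s=n_0$.

Hence $\gamma_n\le C^n$. Reversing all tensor products gives a twist over $M^{\mathrm{op}}$ with the same $\norm{S_n}$, so $\gamma'_n\le C^n$ as well.

\textbf{step 3:} \emph{The converse.} Suppose that $\norm{S_n}=1$ for all $n$ and that $\gamma_1<\infty$. We show that $\gamma_2=\infty$. Fix $k\ge2$ with $k!>\gamma_1^k$. Given $s\geq 1$, put $m=k^2s$ and $n=km$. Let $\cK$ be the space of fixed vectors of $F_{w_n}^2$ in the ultrapower of $H^{\otimes n}$. It is $\cA_n$-invariant and contains a nonzero vector $\xi$ from the ultrapower of $H_n$. For every $i$, the element $w_n$ has a reduced word ending in $t_i$. So the $F_i$ are isometric on $\cK$, and they define a unitary representation of $\Perm_n$.

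Since $\norm{D_k}=\norm{I_{1,\ldots,1}}^2\le\gamma_1^k<k!$, no nonzero vector of $\cK$ is fixed by all permutations of a block of $k$ consecutive letters. By the branching rule, the Young diagrams occurring in $\cK$ have fewer than $k$ columns. By Schur--Weyl duality, they all occur in $\mathrm{sgn}\otimes(\IC^k)^{\otimes n}$.

Let $e_i\in\cA_n$ be the spectral projection of $F_i$ for the open interval $(-1,0)$. Divide the letters into $m$ consecutive blocks of size $k$. Suppose that $\eta\in\cK$ is fixed by the projection onto $H_k$ in one block and killed by all the $e_i$ inside that block. As $H_k$ is orthogonal to each $\ker(1+F_i)$, we get $F_i\eta=|F_i|\eta=\eta$ inside the block, and so $\eta=0$. Starting from $\xi$, we can therefore choose successively one index inside each block with $e_{i_1}\cdots e_{i_m}\xi\ne0$. Moving these pairs to the front by \eqref{eq:nat} shows that $e_1e_3\cdots e_{2m-1}\cK\ne0$.

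This space is invariant under the group $\Perm_m$ that permutes the pairs. These permutations are even. So the irreducible representations of $\Perm_m$ in this space occur in $(\IC^{k^2})^{\otimes m}$, and their diagrams have a row of length at least $s$. Thus the space contains a unit vector $\zeta$ fixed by all permutations of the first $s$ pairs. In each of these pairs, $\zeta$ lies in $H_2$ and is killed by $I_{1,1}^*=(1+F_1)^{1/2}$. Expand $I_{2,\ldots,2}^*I_{2,\ldots,2}$ on the first $s$ pairs by iterating \eqref{eq:bi}. Every term that splits a pair kills $\zeta$, and the remaining terms are the $s!$ permutations of the pairs. Hence $s!\le\norm{I_{2,\ldots,2}}^2\le\gamma_2^s$ for all $s$, and $\gamma_2=\infty$.
\end{proof}

Let $\cD_b$ be the C$^*$-algebra of bounded elements of $\cD$. By lemma \ref{lem:K},
\begin{equation}\label{eq:le1}
0\le r^N*K(s)\le s^N*K(s)=1\qquad(0\le r\le s\le1).
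\end{equation}

\begin{lemma}\label{lem:an}
If $F$ is tame, then $\sum_n\gamma_nr^n<\infty$ for $r<1$, and $K$ is an analytic $\cD_b$-valued function on a neighbourhood of the closed unit disc.
\end{lemma}
\begin{proof}
Let $\rho>0$ be the radius of convergence of $\sum\gamma_nt^n$. Since $\norm{L(S_n)}\le C\theta^n\gamma_n$, the function $K$ is analytic for $|t|<\rho/\theta$. It suffices to prove $\rho\ge1$. If not, take $\rho<r<r'<\min(1,\rho/\theta)$, and let $\overline K$ be the average of $K$ over $[r,r']$. For any state $\omega$ on $\cD_b$, the analytic function $\omega(K(t))$ is nonnegative on $[r,r']$ and equals $1$ at $0$. So $\omega(\overline K)>0$. It follows that $\overline K\ge\varepsilon$. Now \eqref{eq:le1} gives $\varepsilon r^n\gamma_n\le1$ for all $n$, contradicting $r>\rho$.
\end{proof}

In particular, for tame $F$ and $T:H_n\to H_m$, the series $T=\sum_jL(T*S_j)$ converges in norm. A normal map on $\Bd_M(\cF)$ is therefore determined by its values on the creation operators.

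Put $v(r)=\norm{r^N*1}$ and $K_a(t)=p_a*K(t)$.

\begin{proposition}\label{prop:growth}
If $F$ is tame, there is an integer $d=d(F)\ge0$ with $v(r)\asymp(1-r)^{-d}$. Moreover, there are $l\in\IN$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:loc}
\sum_{a\le l}\sum_{i\le d}|\omega(K_a^{(i)}(1))|\ge\varepsilon\quad\text{for every state $\omega$ on $\cD_b$.}
\end{equation}
\end{proposition}
\begin{proof}
Let $\cS_e$ be the set of states $\omega$ for which all the functions $\omega(K_a(t))$, $a\in\IN$, vanish to order at least $e$ at $t=1$. These sets are weak$^*$ compact and decreasing. Their intersection is empty because $K_0(0)=1$. Let $d$ be the largest integer with $\cS_d\ne\emptyset$. Since $\cS_{d+1}=\emptyset$, compactness gives \eqref{eq:loc}.

Take $\omega\in\cS_d$. We have $|\omega(K_a^{(d)}(s))|\le\norm{K^{(d)}(s)}\,\omega(p_a*1)$. So Taylor's formula gives $\omega(K_a(r))\le C(1-r)^d\omega(p_a*1)$, with $C$ independent of $a$. The series $\sum_ar^aK_a(r)=1$ converges in norm, and we conclude that $1\le C(1-r)^dv(r)$.

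For the other inequality, let $\overline K$ be the average of $K$ over $[r,1]$, let $\omega$ be any state and let $a\le l$. The function $\omega(K_a(s))$ is nonnegative on $[r,1]$. Taylor's formula and the equivalence of norms on polynomials of degree at most $d$ give
\[\omega(p_a*\overline K)\ge\varepsilon\sum_{i\le d}|\omega(K_a^{(i)}(1))|(1-r)^i-C(1-r)^{d+1},\]
uniformly in $\omega$. By \eqref{eq:loc}, $\sum_{a\le l}p_a*\overline K\ge\varepsilon(1-r)^d$ for $r$ close to $1$. Since $r^N*p_a\le\gamma_a'r^{-a}r^N$, it follows from \eqref{eq:le1} that
\[\varepsilon(1-r)^d\,r^N*1\le\sum_{a\le l}r^N*p_a*\overline K\le\sum_{a\le l}\gamma_a'r^{-a}.\]
As $v$ is increasing, this finishes the proof.
\end{proof}

\section{Proof of the Main Results}
For a bounded sequence $x$, put $M_x=\sum_nx(n)p_n$, and define $W_x\xi=\sum_nx(n)I_{n,k-n}^*\xi\in\cF\otimes\cF$ for $\xi\in H_k$. Then
\begin{equation}\label{eq:W}
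(M_x^*XM_y)*Y=W_x^*(X\otimes Y)W_y.
\end{equation}
Take $Y\in\cD_b$ and $|z|\le1$, and put $r=|z|^2$. By \eqref{eq:W}, the map $X\mapsto(z^NXz^N)*Y$ has completely bounded norm at most $\norm Yv(r)$. If $Y\ge0$, absorbing $1\otimes Y^{1/2}$ into the outer factors gives the better bound $\norm{r^N*Y}$.

\begin{lemma}\label{lem:z}
If $F$ is tame and $e\ge\max(1,d(F))$, then $\norm{\Phi_z}_{cb}\le C\kappa(z)^e$ for $|z|<1$.
\end{lemma}
\begin{proof}
Put $t=z^2$ and $r=|t|$. Interpolate $K$ at the points $r_i=r+i(1-r)/e$, $i=1,\ldots,e$:
\[K(t)=\sum_{i=1}^e\ell_i(t)K(r_i)+Y,\qquad\ell_i(t)=\prod_{j\ne i}\frac{t-r_j}{r_i-r_j}.\]
Since $|t-r_j|\le2|1-t|$, we have $|\ell_i(t)|\le(2e\kappa(z))^{e-1}$. The Hermite--Genocchi formula for the remainder and lemma \ref{lem:an} give
\[\norm Y\le\frac1{e!}\sup_{|s|\le1}\norm{K^{(e)}(s)}\prod_j|t-r_j|\le C|1-t|^e.\]
Insert this decomposition into \eqref{eq:Phiz}. By \eqref{eq:le1}, each map $X\mapsto(z^NXz^N)*K(r_i)$ is completely contractive. Hence $\norm{\Phi_z}_{cb}\le C\kappa(z)^{e-1}+C|1-t|^ev(r)\le C\kappa(z)^e$.
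\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
The first assertion is proposition \ref{prop:growth}. If $F$ is tame and $d(F)\le e$, write $\varphi\in\cC_e$ as in lemma \ref{lem:int}. Then $\Phi_\varphi=c_+\id+c_-\Phi_{-1}+\int\Phi_z\,d\nu(z)$ entrywise. Here $\Phi_{-1}$ is conjugation by $(-1)^N$, so $\varphi$ is a multiplier by lemma \ref{lem:z}.

Conversely, suppose that $\cC_e$ consists of multipliers. For the indicator function $\varphi$ of $\{2n\}$, formula \eqref{eq:Phi} gives $\Phi_\varphi(p_n)=L(p_n)$. So $F$ is tame. By the closed graph theorem, $\norm{\Phi_\varphi}_{cb}\le C(\norm\varphi_\infty+\norm{H_\varphi^{(e)}}_1)$. In particular, $\norm{\Phi_z}_{cb}\le C(1-|z|^2)^{-e}$. If $z^2=ru$ with $|u|=1$, then $\Phi_z(\bar u^N)=r^N*K(ru)$. The average of this over $u$ is $r^N*1$. Thus $v(r)\le C(1-r)^{-e}$, and $d(F)\le e$.
\end{proof}

For theorem \ref{thm:A}, we study the vectors on which $F_{a,b}$ is isometric. Put $Z=F_{a,b}^*F_{a,b}$. A vector $\zeta$ in the ultrapower of $H_a\otimes H_b$ is called \emph{flat} if $Z\zeta=\zeta$. In the same way, a vector in a longer tensor product can be flat at two adjacent factors. A bimodular operator $X$ kills all flat vectors if and only if $\norm{XZ^k}\to0$, because $(Z^k\xi_k)_k$ is flat for every bounded sequence $(\xi_k)_k$. So identities proved for flat vectors remain valid inside longer tensor products.

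Write $R_i$ for the exchange map on the factors $i,i+1$ of a tensor product of spaces $H_n$. If $\zeta$ is flat, consider the vectors
\begin{equation}\label{eq:eta}
\eta=(I_{a_1,a_2}^*\otimes I_{b_1,b_2}^*)\zeta.
\end{equation}
By \eqref{eq:nat}, the operator $F_{\sigma_{a,b}}=R_2R_1R_3R_2$ preserves the norm of $\eta$. Hence each of these four contractions preserves the norm of the vector to which it is applied. In particular, $\eta$ is flat at the two middle factors, and $R_2\eta$ is flat at the first two and at the last two factors. The same holds for $\eta'=(S\otimes1\otimes S\otimes1)\eta$.

Put $Q=-K'(1)$. Since $K(r)\ge p_0=K(1)$ on $[0,1]$, we have $Q\ge0$.

\begin{lemma}\label{lem:flat}
Let $\zeta$ be flat for $H_a\otimes H_b$. Then $I_{b,a}F_{a,b}\zeta=I_{a,b}\zeta$. If $a,b\ge1$, then also $QI_{a,b}\zeta=0$.
\end{lemma}
\begin{proof}
For the first identity we adapt Zelevinsky's proof \cite{Ze} that positive self-adjoint Hopf algebras are commutative. The identity is trivial if $ab=0$. Otherwise we use induction on $a+b$. For $0<i<a+b$, identity \eqref{eq:bi} gives
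\[I_{i,a+b-i}^*I_{b,a}F_{a,b}\zeta=\sum(I\otimes I)R_2R_2R_1R_3R_2\eta=\sum(I\otimes I)R_2\eta=I_{i,a+b-i}^*I_{a,b}\zeta.\]
The sums are over the vectors \eqref{eq:eta} with $a_1+b_1=i$. In the middle step, $R_2R_2$ disappears by flatness and $R_1R_3$ by the induction hypothesis. Taking $i=a$ and $i=b$, we see that $I_{b,a}F_{a,b}\zeta-I_{a,b}\zeta$ is orthogonal to the ranges of $I_{a,b}$ and $I_{b,a}$. So it is zero.

Now \eqref{eq:bi}, \eqref{eq:anti} and the first identity give
\[K(t)I_{a,b}\zeta=\sum t^{a_1+b_1}IR_1R_2\eta'=\sum t^{a_1+b_1}I\eta'=I_{a,b}(K(t)\otimes K(t))\zeta.\]
If $a,b\ge1$, the right side has a double zero at $t=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
If (2) holds, then $F$ is tame and $v(r)\le C/(1-r)$. So (1) follows from theorem \ref{thm:B}.

Assume (3). By \eqref{eq:sub}, $\norm{S_{2k}}<1$ and $\norm{F_{j,j}}\le\norm{F_{k,k}}^{\lfloor j/k\rfloor^2}$. Identity \eqref{eq:bi} and proposition \ref{prop:tame} then give
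\[\norm{I_{n,m}^*I_{n,m}}\le\sum_{j\ge0}\gamma_j'\gamma_j\norm{F_{j,j}}<\infty.\]
This proves (2).

Assume (1). By theorem \ref{thm:B}, $F$ is tame and $d(F)\le1$. As $K_i(1)=p_i$, inequality \eqref{eq:loc} shows that $Y=\sum_{i\le l}p_i*Q$ satisfies $Y\ge\varepsilon$ on $H_n$ for all $n>l$. Let $\zeta$ be flat for $H_a\otimes H_b$.

First let $a,b>l$ and $i\le l$. In the expansion \eqref{eq:bi} of $I_{i,a+b-i}^*I_{a,b}\zeta$, the map $I_{a_2,b_2}$ acts on a flat pair of factors with $a_2,b_2\ge1$. By lemma \ref{lem:flat}, $1\otimes Q$ kills every term. So $YI_{a,b}\zeta=0$, and hence $I_{a,b}\zeta=0$.

Next let $b>a>l$. In the expansion of $I_{a,b}^*I_{a,b}\zeta=0$, all terms have $b_2\ge1$. So $1\otimes Q$ kills those with $a_2\ge1$. The only other term is $\zeta$ itself. Therefore $(1\otimes Q)\zeta=0$.

Finally let $a=l+1$ and $b=2l+2$. For $i\le l$, put $\eta=(1\otimes I_{i,b-i}^*)\zeta$. The vector $R_1\eta$ is flat at its last two factors, whose degrees are $a$ and $b-i>a$. By the previous paragraph, $(1\otimes1\otimes Q)R_1\eta=0$. Since $R_1^*R_1\eta=\eta$, we get $(1\otimes1\otimes Q)\eta=0$. Applying $1\otimes I_{i,b-i}$ and summing over $i$ gives $(1\otimes Y)\zeta=0$, so $\zeta=0$. Thus there are no nonzero flat vectors for $H_a\otimes H_b$, and $\norm{F_{b,b}}\le\norm{F_{a,b}}<1$.
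\end{proof}

\section{The best constant and the converse}
This section contains the proof of theorem \ref{thm:C}. By \eqref{eq:prod}, we can write $K(t)=p_0+(1-t)B(t)$, where $B(t)=\sum_jt^jB_j$ and $B_j=B_j^*$ vanishes on $H_m$ for $m\le j$. Formula \eqref{eq:Phi} becomes
\begin{equation}\label{eq:PhiB}
\Phi_\varphi(X)=\sum_{a,b}\varphi(a+b)p_aXp_b+\sum_{a,b,j}\partial\varphi(a+b+2j)\,(p_aXp_b)*B_j.
\end{equation}
Put $\gamma=\sup_n\gamma_n$ and $\beta=\sum_j\norm{B_j}$. If $\norm F\le q<1$, then \eqref{eq:qbin}, \eqref{eq:ind} and \eqref{eq:prod} give
\begin{equation}\label{eq:const}
\gamma\le\prod_{i\ge1}(1-q^i)^{-1},\qquad\beta\le\prod_{i\ge1}(1+q^i).
\end{equation}
The first estimate goes back to Bo\.zejko \cite{Bo}. If $F\otimes1$ and $1\otimes F$ are commuting projections, then $D_n=\prod_i(1+F_i)$ is a projection and $D_nF_i=0$. In that case every $I_{n,m}^*$ is an isometry and $B(t)=1-p_0$, so $\beta\gamma\le1$.

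\begin{lemma}\label{lem:upper}
We have $\norm{\Phi_\varphi}_{cb}\le\max(1,\beta\gamma)\norm\varphi_\cC$.
\end{lemma}
\begin{proof}
As in \cite{HM,De}, decompose $H_\varphi$ into rank one matrices $(\overline{x(a)}y(b))_{a,b}$ with $\sum\norm x_2\norm y_2=\norm{H_\varphi}_1$. Put $x_j=x(\cdot+j)$. By \eqref{eq:PhiB}, the map $\Phi_\varphi-c_+\id-c_-\Phi_{-1}$ is the sum of the corresponding maps
\[X\mapsto\sum_jM_{x_j}^*XM_{y_j}+\sum_j(M_{x_j}^*XM_{y_j})*B_j.\]
By \eqref{eq:W} and the Cauchy--Schwarz inequality, such a map has completely bounded norm at most $\norm{A_x}^{1/2}\norm{A_y}^{1/2}$, where
\[A_x=\sum_jM_{|x_j|^2}+\sum_j\norm{B_j}\sum_{m>j}M_{|x_j|^2}*p_m.\]
On $H_n$ we have $A_x\le\sum_{i\ge n}|x(i)|^2+\beta\gamma\sum_{i<n}|x(i)|^2$.
\end{proof}

\begin{lemma}\label{lem:lower}
Assume that no $H_n$ is zero, and that $\norm F<1$ or that $F\otimes1$, $1\otimes F$ are commuting projections.
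\begin{enumerate}
\item The maps $I_{n,m}$ have uniformly bounded bimodular right inverses $J_{n,m}$.
\item Fix $|t|\le1$. There is an $\varepsilon>0$ such that, for all large $k$, some unit vector $\xi\in H_k$ satisfies $\sum_{l<k}|\inprod\xi{(p_l*B(t))\xi}|\ge\varepsilon k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For commuting projections, take $J_{n,m}=I_{n,m}^*$ and any $\xi$. So let $\norm F\le q<1$.

(1) Let $0<n\le k$. On $H_k$, the sum of $p_a*S_j*1$ over all $(a,j)$ with $a<n$ is $0$, and the sum over $a+j<n$ is $1$. Hence
\[1=-\sum_{a<n\le a+j}p_a*S_j*1\quad\text{on }H_k.\]
For each $j$ there are at most $j$ terms, each of norm at most $\gamma^2\norm{S_j}$. So there is a $j_0$, independent of $n$ and $k$, such that the corresponding operators $p_a*p_j*1$ with $j\le j_0$ have sum at least $\frac12$. Each $I_{i,j-i}$ is invertible, so $p_j\le C\,p_i*p_{j-i}$ for $i\le j\le j_0$. It follows that
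\[p_a*p_j*1\le C\,(p_a*p_{n-a})*(p_{a+j-n}*1)\le C\gamma^2\,p_n*1.\]
Thus $I_{n,k-n}I_{n,k-n}^*\ge\varepsilon$, uniformly in $n$ and $k$.

(2) By \eqref{eq:ind} and \eqref{eq:prod}, $B(t)$ has an inverse of norm at most $\prod_{i\ge1}(1-q^i)^{-1}$ on every $H_m$ with $m\ge1$. By (1), the operators $\Theta_l=I_{l,k-l}(1\otimes B(t))I_{l,k-l}^*$, $l<k$, and their inverses are uniformly bounded.

Expand the operator inducing $\Theta_l$ by means of \eqref{eq:prod} and the definition of $E_{l,k-l}$. It is a sum of monomials in the $F_i$ with coefficients of modulus at most one. A monomial of length $h$ only involves $F_i$ with $|i-l|\le h$. For $q<\rho<1$, the sum of $\rho^{\text{length}}$ over all monomials is at most $\prod_{i\ge1}\frac{1+\rho^i}{1-\rho^i}$. So the monomials of length greater than $h$ contribute at most $C(q/\rho)^h$ in norm. The same holds for $\Theta_l^*$. By \eqref{eq:ind}, the commutators of $\Theta_l$ with $\Theta_{l'}$ and $\Theta_{l'}^*$ decay exponentially in $|l-l'|$, uniformly in $k$.

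Rescale the $\Theta_l$ by a constant so that they are contractions with $\norm{\Theta_l\xi}\ge2\alpha\norm\xi$, where $\alpha>0$. We build a self-adjoint operator $W$, starting from $0$, by adding one of $\pm\operatorname{Re}\Theta_l$, $\pm\operatorname{Im}\Theta_l$ for $l=s,2s,\ldots$ in turn. Choose $s$, independently of $k$, so large that the current $W$ always satisfies $\norm{[W,A]}\le\alpha^2$ for each possible next summand $A$.

Let $\lambda$ be the maximum of the spectrum of $W$, with unit eigenvector $\xi$ in the ultrapower. Choose $A\in\{\operatorname{Re}\Theta_l,\operatorname{Im}\Theta_l\}$ with $\norm{A\xi}\ge\alpha$, and put $\xi_\pm=(1\pm A)\xi$. Then $\sum_\pm\norm{\xi_\pm}^2\le4$ and
\[\sum_\pm\inprod{\xi_\pm}{(W\pm A-\lambda)\xi_\pm}=4\norm{A\xi}^2+2\inprod{A\xi}{[W,A]\xi}\ge2\alpha^2.\]
So one choice of sign raises the maximum of the spectrum by at least $\alpha^2/2$. After $\lfloor(k-1)/s\rfloor$ steps, an approximate top eigenvector of $W$ proves (2).
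\end{proof}

\begin{proof}[Proof of theorem \ref{thm:C}]
The upper bounds follow from lemma \ref{lem:upper} and \eqref{eq:const}. For optimality, take $M=H=\IC$, $F=-q$ and $z^2=-r$ with $0<r<1$. On $H_k$, the operator $\Phi_z((-1)^N)=r^N*K(-r)$ is the scalar
\[\sum_{a\le k}r^a\binom ka_q\prod_{i=0}^{k-a-1}(1+rq^i).\]
By Euler's identity, this tends to $\prod_{i\ge0}\frac{1+rq^i}{1-rq^i}$ as $k\to\infty$. Divide by $\kappa(z)=\frac{1+r}{1-r}$ and let $r\to1$.

For the converse, let $\varphi$ be a multiplier. It is bounded, because $\varphi(n)$ is the eigenvalue of $\Phi_\varphi$ at $L(T)$ for any nonzero $T:H_0\to H_n$. As a right module, $\cF$ embeds into a multiple of $L^2(M)$. Hence formula \eqref{eq:PhiB}, applied in the second factor, defines a map $\widetilde\Phi$ on $\Bd_M(\cF\otimes\cF)$ of norm at most $\norm{\Phi_\varphi}_{cb}$.

Fix $|t_0|\le1$. For large $k$, take $\xi\in H_k$ from lemma \ref{lem:lower}. Choose scalars $u_l$ of modulus one such that
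\[f_k(t)=\sum_jf_{k,j}t^j=\frac1k\sum_{l<k}u_l\inprod\xi{(p_l*B(t))\xi}\]
satisfies $f_k(t_0)\ge\varepsilon$. Since $|f_{k,j}|\le\gamma\norm{B_j}$, a subsequence of $(f_k)$ converges in the convolution algebra $\ell^1(\IN)$ to some $g=\sum_jg_jt^j$ with $g(t_0)\ne0$.

Given a scalar matrix $x=(x_{ab})_{a,b\le n}$, put
\[X=\sum_{n\le l<k}u_l\sum_{a,b\le n}x_{ab}J_{l-a,a}J_{l-b,b}^*,\qquad\eta=\sum_{i\le k}I_{i,k-i}^*\xi\in\cF\otimes\cF.\]
The spaces $H_{l-a}\otimes H_a$ are mutually orthogonal, so $\norm X\le C\norm x$. Also $\norm\eta^2\le\gamma(k+1)$. Associativity and $I_{l-a,a}J_{l-a,a}=1$ give
\[\inprod\eta{\widetilde\Phi(X)\eta}=\sum_{n\le l<k}u_l\sum_{a,b,j}x_{ab}\,\partial\varphi(a+b+2j)\inprod\xi{(p_l*B_j)\xi}.\]
The first sum in \eqref{eq:PhiB} does not contribute, as $l<k$. Dividing by $k$ and passing to the limit, we obtain
\[\Big|\sum_{a,b}x_{ab}\sum_jg_j\,\partial\varphi(a+b+2j)\Big|\le C\norm x.\]
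So the Hankel matrix of the sequence $\sum_jg_j\partial\varphi(\cdot+2j)$ is trace class.

The elements $g\in\ell^1(\IN)$ with this last property form an ideal, because shifting a sequence to the left does not increase the trace norm of its Hankel matrix. We have shown that this ideal has no common zero in the closed unit disc, which is the maximal ideal space of $\ell^1(\IN)$. So it contains $1$, and $\varphi\in\cC$.
\end{proof}

\section{Examples and amalgamated free products}
In the first two examples, $M=\IC$ and $F_1(e_i\otimes e_j)=q_{ij}\,e_j\otimes e_i$ for an orthonormal basis $(e_i)$ of $H$.

\begin{example}\label{ex:cox}
Index the basis by the vertices of a finite graph. Put $q_{ii}=-1$, $q_{ij}=1$ for adjacent vertices, and $q_{ij}=0$ otherwise. This is the twist of the right-angled Coxeter group of the graph. If $k$ exceeds the number of vertices, then $D_k$ kills every word whose letters lie in a clique. So $F_{k,k}\ne0$ requires two non-adjacent pairs that span an induced square. Conversely, alternating words in the two diagonals of an induced square show that $\norm{F_{k,k}}=1$ for all $k$. Thus $\cC$ consists of multipliers if and only if the graph has no induced square.
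\end{example}

\begin{example}
Let $H=\IC^d$, $q_{ii}=0$ and $q_{ij}=1$ for $i\ne j$. Then $\cF=\ell^2(\IN^d)$ and $I(\delta_\mu\otimes\delta_\nu)=\delta_{\mu+\nu}$. So $v(r)=(1-r)^{-d}$ and $d(F)=d$.

Here the multipliers are exactly $\cC_d$, by the following argument from \cite{HSS,HR,Ve}. For a multiplier $\varphi$, the map $\Phi_\varphi$ preserves the C$^*$-algebra of the $d$ coordinate shifts. Compose it with the character that sends each shift to $1$, and restrict to the compact operators. This shows that $(\partial^d\varphi(|\mu|+|\nu|))_{\mu,\nu\in\IN^d}$ is trace class. Grouping the indices by their length gives $\varphi\in\cC_d$.
\end{example}

\begin{example}\label{ex:counter}
Let $M=\ell^\infty(\IN)$, and let $H$ be the bimodule spanned by the edges of the path $0\to1\to2\to\cdots$. The intervals $[j,j+n]$ form an orthonormal basis of $H^{\otimes n}$. Let $F$ multiply $[j,j+2]$ by $f_j$, where $f_j=1-2^{-j}$ for even $j$ and $f_j=0$ for odd $j$. Then $F_1F_2=0$, so $F$ is a twist with $F_{2,2}=0$. No $H_n$ is zero.

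For $m\ge2$, the operator $K(-1)\ge0$ multiplies $[j,j+m]$ by $2(1-f_j)$. Cutting an interval at an interior point $j$ gives $II^*=1-f_{j-1}$. Hence
\[\norm{\Phi_{\mathrm i}}_{cb}\le\norm{1*K(-1)}\le5+2\sum_{j\ge1}(1-f_{j-1})(1-f_j)<\infty.\]
So $\varphi(n)=\mathrm i^n$ is a multiplier, although it does not belong to $\cC$.
\end{example}

Since no trace was used, the deduction in \cite[section 4]{De} now applies to amalgamated free products that are not finite, a case left open in \cite{Mo}. For $\psi:\IN\to\IC$, put $\tilde\psi(2n)=\psi(n)$ and $\tilde\psi(2n+1)=0$. The class $\cC'$ of \cite{Wy,HM,De} consists of those $\psi$ with $\tilde\psi\in\cC$, and $\norm\psi_{\cC'}=\norm{\tilde\psi}_\cC$.

\begin{theorem}
Let $(M_i)_i$ be von Neumann algebras with faithful normal conditional expectations $E_i$ onto a common unital subalgebra $P$, and let $\mathcal M$ be their amalgamated free product. For $\psi\in\cC'$, multiplying the reduced words of length $n$ by $\psi(n)$ defines a normal map on $\mathcal M$ of completely bounded norm at most $\norm\psi_{\cC'}$.
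\end{theorem}
\begin{proof}
Write $G_i=L^2(M_i)=L^2(P)\oplus G_i^\circ$. Following Deprez, take $M=P\oplus\bigoplus_iM_i$ and $H=\bigoplus_i\big({}_P(G_i)_{M_i}\oplus{}_{M_i}(G_i)_P\big)$. Let $F$ be the projection of $H\otimes H=\bigoplus_iG_i\oplus\bigoplus_{i,j}G_i\otimes_PG_j$ onto $\bigoplus_iL^2(P)\oplus\bigoplus_iG_i\otimes_PG_i$. On each summand of $H^{\otimes3}$, one of $F\otimes1$ and $1\otimes F$ is scalar, so they commute.

Let $p\in M$ be the unit of $P$. For $n\ge1$, the space $pH_{2n}$ is the sum of the spaces $G^\circ_{i_1}\otimes_P\cdots\otimes_PG^\circ_{i_n}$ with consecutive indices distinct. The space $pH_{2n-1}$ is the same sum with $G_{i_n}$ as last factor. So $p\cF$ is a direct sum of copies of $L^2(\mathcal M)$, and $\mathcal M$ embeds normally into $p\Bd_M(\cF)p$. An element $x\in\ker E_i$ acts as $L(l_x)+L(m_x)+L(l_{x^*})^*$. Here $l_x:L^2(P)\to G_i^\circ\subset H_2$ and the operator $m_x$ on ${}_P(G_i)_{M_i}\subset H_1$ are left multiplication by $x$.

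Expand a reduced word of length $n$. A factor of the second or third kind, followed by one of the first or second kind, gives zero because their indices differ. By associativity, each remaining product is an $L(T)$ with $T:H_a\to H_b$ and $a+b=2n$. So the restriction of $\Phi_{\tilde\psi}$ to $\mathcal M$ is the required map, and theorem \ref{thm:C} bounds its norm.
\end{proof}

\begin{thebibliography}{BMM}
\bibitem[Av]{Av} S. Avsec, \emph{Strong solidity of the $q$-Gaussian algebras for all $-1<q<1$}, arXiv:1110.4918.
\bibitem[ABW]{ABW} S. Avsec, M. Brannan and M. Wasilewski, \emph{Complete metric approximation property for $q$-Araki--Woods algebras}, J. Funct. Anal. 274 (2018).
\bibitem[BMM]{BMM} P. Bikram, R. Mohanta and K. Mukherjee, \emph{Complete metric approximation property for mixed $q$-deformed Araki--Woods factors}, arXiv:2407.10619.
\bibitem[Bo]{Bo} M. Bo\.zejko, \emph{Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 2 (1999).
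\bibitem[BKS]{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. 185 (1997).
\bibitem[BS]{BS} M. Bo\.zejko and R. Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. 300 (1994).
\bibitem[De]{De} S. Deprez, \emph{Radial multipliers on arbitrary amalgamated free products of finite von Neumann algebras}, arXiv:1310.7880.
\bibitem[HM]{HM} U. Haagerup and S. M\"oller, \emph{Radial multipliers on reduced free products of operator algebras}, J. Funct. Anal. 263 (2012).
\bibitem[HSS]{HSS} U. Haagerup, T. Steenstrup and R. Szwarc, \emph{Schur multipliers and spherical functions on homogeneous trees}, Internat. J. Math. 21 (2010).
\bibitem[HR]{HR} C. Houdayer and \'E. Ricard, \emph{Approximation properties and absence of Cartan subalgebra for free Araki--Woods factors}, Adv. Math. 228 (2011).
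\bibitem[KW]{KW} R. Kumar R and M. Wirth, \emph{Operator-valued twisted Araki--Woods algebras}, arXiv:2406.06179.
\bibitem[MS]{MS} T. Mei and M. de la Salle, \emph{Complete boundedness of heat semigroups on the von Neumann algebra of hyperbolic groups}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem[M\"o]{Mo} S. M\"oller, \emph{Radial multipliers on amalgamated free products of II$_1$-factors}, arXiv:1306.5540.
\bibitem[Pe]{Pe} V. V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.
\bibitem[Ra]{Ra} D. E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra 92 (1985).
\bibitem[Ro]{Ro} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. 133 (1998).
\bibitem[Ve]{Ve} I. Vergara, \emph{Radial Schur multipliers on some generalisations of trees}, arXiv:1803.06692.
\bibitem[Wa]{Wa} M. Wasilewski, \emph{A simple proof of the complete metric approximation property for $q$-Gaussian algebras}, arXiv:1907.00730.
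\bibitem[Wy]{Wy} J. Wysocza\'nski, \emph{A characterization of radial Herz--Schur multipliers on free products of discrete groups}, J. Funct. Anal. 129 (1995).
\bibitem[Ze]{Ze} A. V. Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Math. 869, Springer, 1981.
\end{thebibliography}
\end{document}
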